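\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\vecspan}{Span}

\begin{document}
\title[Discrete conformal structures by separation of variables]
{Classification of discrete conformal structures by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glickenstein and Thomas defined discrete conformal structures on piecewise
Euclidean, hyperbolic, and spherical surfaces by axioms, and derived explicit
formulas for them. Xu and Zheng later found families missing from the curved
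cases. We give a short proof of the complete classification. Freezing one vertex
of a triangle produces weights at the other two, and in terms of these weights
the equality of mixed partial derivatives separates into linear equations in one
variable. In curved background, the sign of the separation constant selects the
family. We also include brief proofs of the accompanying theorems on duality
and variation of angles.
\end{abstract}
\maketitle

\section{Introduction}

A surface glued from triangles of constant curvature is described by its edge
lengths. A discrete conformal structure lets these lengths vary with one
parameter per vertex. The basic examples are Thurston's circle packings
\cite{Th} and Luo's vertex scalings \cite{Luo}. Glickenstein \cite{G2} gave
axioms covering both in Euclidean background. Glickenstein and Thomas \cite{GT}
extended the axioms to curved backgrounds and showed that they force explicit
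formulas for the lengths.

The aim of this note is a simpler proof of that classification. The statement in
\cite{GT} needs a correction: as Xu and Zheng \cite{XZ} discovered, it omits
some hyperbolic and spherical structures. We prove the complete statement
directly from the definitions, using no result of either paper.

We first recall the definitions, and then state the theorems and compare the
proofs.

\subsection{Geometric structures on triangulations}

Let $M$ be a connected surface with a finite simplicial triangulation $T$,
having vertices $V$, edges $E$, and oriented edges $E_+$. The background
geometry $\G$ is the Euclidean plane $\E$, the hyperbolic plane $\H$, or the
sphere $\S$, of curvature $\kappa=0,-1,1$. Accordingly, we let
\[
 (\cs t,\sn t)=(1,t),\quad(\cosh t,\sinh t),\quad(\cos t,\sin t),
\]
and $\tn t=\sn t/\cs t$. The next two definitions are those of \cite{GT}.

\begin{definition}
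A \emph{pre-metric} is an element $d\in\R^{E_+}$ for which the lengths
$\ell_{ij}=d_{ij}+d_{ji}$ make each face a nondegenerate triangle in $\G$.
It is a \emph{metric} if each face $\{i,j,k\}$ satisfies
\begin{align}
 d_{ij}^2+d_{jk}^2+d_{ki}^2&=d_{ji}^2+d_{kj}^2+d_{ik}^2
   &&\text{if }\G=\E,\label{eq:compE}\\
 \cs d_{ij}\cs d_{jk}\cs d_{ki}&=\cs d_{ji}\cs d_{kj}\cs d_{ik}
   &&\text{if }\G=\H,\S.\label{eq:compC}
\end{align}
\end{definition}

\begin{definition}
A \emph{discrete conformal structure} is a smooth family of metrics $d(f)$,
with $f$ in an open set $U\subset\R^V$, such that for every oriented edge
\begin{equation}\label{eq:axioms}
 \partial_i\ell_{ij}=\tn d_{ij},\qquad
 \partial_kd_{ij}=0\quad\text{for }k\neq i,j,
\end{equation}
where $\partial_i=\partial/\partial f_i$.
\end{definition}

Note that \eqref{eq:axioms} presupposes $\cs d_{ij}\ne0$. The axioms do not
relate different components of $U$, so we take $U$ to be connected.

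\subsection{Main theorems}

\subsubsection{Classification}
In curved background, put
\[
 r_{ij}=\frac{\cs d_{ij}}{\cs d_{ji}},\qquad
 \sigma_{ij}=\operatorname{sign}r_{ij},\qquad
 \lambda_{ij}=1-\partial_i\log|r_{ij}|.
\]
The signs $\sigma_{ij}=\sigma_{ji}$ are constant on $U$, and by
\eqref{eq:compC} their product around a face is $1$. They all equal $1$ if
$\G=\H$.

\begin{theorem}\label{thm:class}
Let $d$ be a discrete conformal structure. If $\G=\E$, there are
$\alpha\in\R^V$ and $\eta\in\R^E$ such that
\begin{equation}\label{eq:E}
\begin{aligned}
 \ell_{ij}^2&=\alpha_ie^{2f_i}+\alpha_je^{2f_j}+2\eta_{ij}e^{f_i+f_j},\\
 \ell_{ij}d_{ij}&=\alpha_ie^{2f_i}+\eta_{ij}e^{f_i+f_j}.
\end{aligned}
\end{equation}
If $\G=\H$ or $\S$, the sign $\varepsilon\in\{1,0,-1\}$ of $\lambda_{ij}(f)$
depends on neither $(i,j)$ nor $f$, and the following holds.
\begin{itemize}
\item If $\varepsilon=\pm1$, there are $\alpha\in\R^V$ and $\eta\in\R^E$ such
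that each $A_i=1-\kappa\alpha_ie^{2f_i}$ has sign $\varepsilon$ on $U$ and
\begin{equation}\label{eq:A}
\begin{aligned}
 \cs\ell_{ij}&=\varepsilon\sigma_{ij}\sqrt{A_iA_j}-\kappa\eta_{ij}e^{f_i+f_j},\\
 \sn\ell_{ij}\tn d_{ij}&=\sigma_{ij}\alpha_ie^{2f_i}\sqrt{A_j/A_i}
     +\eta_{ij}e^{f_i+f_j}.
\end{aligned}
\end{equation}
\item If $\varepsilon=0$, there are $\eta\in\R^E$ and constants
$b_{ij}=-b_{ji}$, with sum zero around each face, such that
\begin{equation}\label{eq:B}
\begin{aligned}
 \cs\ell_{ij}&=\sigma_{ij}\cosh(f_i-f_j+b_{ij})-\kappa\eta_{ij}e^{f_i+f_j},\\
 \sn\ell_{ij}\tn d_{ij}&=-\kappa\sigma_{ij}\sinh(f_i-f_j+b_{ij})
     +\eta_{ij}e^{f_i+f_j}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{sec:E} and \ref{sec:C}. The formulas of
\cite[Theorem 4]{GT} are \eqref{eq:E}, and \eqref{eq:A} with $\varepsilon=1$
and all $\sigma_{ij}=1$. We call these structures \emph{standard}. The remaining
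cases are those added in \cite{XZ}, and Remark \ref{rem:example} checks that
nonstandard structures do occur.

\subsubsection{Duality and variation of angle}
For completeness we also treat the other results in the introduction of
\cite{GT}. They play no part in the proof of Theorem \ref{thm:class}.

Realize $\G$ in $\R^3$ as the plane $x_3=1$, the hyperboloid, or the unit
sphere. Let $\langle\cdot,\cdot\rangle$ be the Lorentzian product for $\H$ and
the dot product otherwise. In a triangle with vertices $p_i,p_j,p_k$, let
$\gamma_i$ be the angle at $p_i$, let $e_{ij}$ be the unit tangent at $p_i$
toward $p_j$, and let $n_{ij}=n_{ji}$ be the inward unit normal of that side. A
pre-metric determines edge centers and perpendiculars
\[
 c_{ij}=c_{ji}=(\cs d_{ij})p_i+(\sn d_{ij})e_{ij},\qquad
 P_{ij}=\vecspan(c_{ij},n_{ij}).
\]
These give a \emph{proper duality structure} if in each face the three
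perpendiculars share a nonzero vector $c_{ijk}$, the face center. For a
conformal structure we will see that $c_{ijk}$ is proportional to
$c_{ij}+\tau_{ij}n_{ij}$ for some number $\tau_{ij}$. Thus
$\tau_{ij}=\tn h_{ij}$, where $h_{ij}$ is the signed height of the center over
the side. The exceptions are in $\H$: a lightlike center has $\tau_{ij}=\pm1$,
and a spacelike center has $\tau_{ij}=\coth h_{ij}$, with $h_{ij}$ measured to
its polar line.

\begin{theorem}\label{thm:var}
\textup{(a)} A pre-metric gives a proper duality structure if and only if it is
a metric.

\textup{(b)} In each face of a discrete conformal structure,
\[
 \partial_i\gamma_j=\frac{\tau_{ij}}{\cs d_{ij}\sn\ell_{ij}},\qquad
 \partial_i\gamma_i=-\cs\ell_{ij}\,\partial_i\gamma_j
                    -\cs\ell_{ik}\,\partial_i\gamma_k.
\]

\textup{(c)} For a standard structure, define $u_i(f_i)$ by
$du_i=df_i/\sqrt{A_i}$, with $A_i=1$ if $\G=\E$. Then
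$\partial\gamma_i/\partial u_j=\partial\gamma_j/\partial u_i$. Locally, and
globally if $U$ is simply connected, there is a function $F$ with
$\partial F/\partial u_i=K_i$, where $K_i$ is $2\pi$ minus the angle sum at $i$.
If all $\tau_{ij}>0$, its Hessian is positive definite for $\H$, and is positive
semidefinite with kernel the constant vectors for $\E$.
\end{theorem}

This is proved in Section \ref{sec:var}. (In the arXiv text of \cite{GT}, the
curved formulas for $\partial_i\gamma_i$ have $d_{ji},d_{ki}$ where
$d_{ij},d_{ik}$ are needed.)

\subsection{Comparison with previous proofs}

The standard structures were also constructed by Zhang et al.\ \cite{Z}, using
hyperbolic tetrahedra. The derivations from the axioms in \cite{GT} and
\cite{XZ} follow a common route. In curved background, a calculation with the
derivatives of the $d_{ij}$ shows that $H=\log r_{ij}^2$ satisfies
\[
 e^H\partial_iH+\partial_jH=2(e^H-1).
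\]
Differentiating again and using $\partial_i\partial_jH=0$ gives two Riccati
equations. Their solutions are matched to recover $H$, and a further system is
then integrated for the length. In \cite{XZ} this last step is done case by
case, for two hyperbolic and four spherical classes.

We keep the starting identities \eqref{eq:DE} and \eqref{eq:DC} from \cite{GT},
as well as the use of mixed partials and the way of comparing constants on
adjacent edges. Writing $d_{ij}^2-d_{ji}^2$ as a difference of vertex weights is
due to Glickenstein \cite{G1}, and the multiplicative analogue appears in
\cite{GT} once the Riccati equations have been solved. The new step is to
introduce the weights first, as unknowns, and to observe that the integrability
condition separates in them. This removes the equation for $H$, the second
differentiation, and the Riccati equations. It also removes the final
integration, because the weights themselves supply a particular solution. The
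only ordinary differential equation left is $y-y'/2=c$, and $d$ need only be of
class $C^1$.

In Theorem \ref{thm:var}, the proofs of (a) and (c) condense those of \cite{GT}.
Part (b) rests on the idea, found in \cite{Th,G2,GT}, that a vertex moves along
the line joining it to the face center. We read both angle derivatives from its
velocity, so no area computation is needed.

\section{Euclidean geometry}\label{sec:E}

\subsection{Notation and two elementary facts}
A \emph{box} is a product of open intervals contained in $U$. On a box, $d_{ij}$
and $d_{ji}$ are functions of $f_i$ and $f_j$ alone. In all three geometries we
use the commuting operators
\[
 D_ig=g-\partial_ig
\]
and the following facts.
\begin{enumerate}
\item[(I)] If $y-y'/2$ equals a constant $c$ on an interval, then
$y(t)=c+ae^{2t}$ for a constant $a$.
\item[(II)] If two functions of $(f_i,f_j)$ on a box have the same images under
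$D_i$ and under $D_j$, they differ by a constant multiple of $e^{f_i+f_j}$.
\end{enumerate}
Indeed, $e^{-2t}(y-c)$ has zero derivative in (I), and $e^{-f_i-f_j}$ times the
difference has zero gradient in (II).

By \eqref{eq:axioms}, the second line of each of
\eqref{eq:E}--\eqref{eq:B} follows from the first by applying $\partial_i$. So
only the length formulas need proof.

\subsection{Characterization of discrete conformal structures}

\begin{proof}[Proof of the Euclidean case of Theorem \ref{thm:class}]
Work on a box, and fix an edge $\{i,j\}$ in a face $\{i,j,k\}$. Put
$q_{ij}=d_{ij}^2-d_{ji}^2$. By \eqref{eq:axioms},
\begin{equation}\label{eq:DE}
 D_j\ell_{ij}^2=\ell_{ij}(\ell_{ij}-2d_{ji})=q_{ij}.
\end{equation}
Condition \eqref{eq:compE} says that $q_{ij}=q_{ik}-q_{jk}$. Freezing $f_k$, we
get $q_{ij}=w_i(f_i)-w_j(f_j)$, so
\[
 D_j\ell_{ij}^2=w_i-w_j,\qquad D_i\ell_{ij}^2=w_j-w_i.
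\]
Now $D_iD_j=D_jD_i$ gives
\[
 w_i-\tfrac12w_i'=w_j-\tfrac12w_j'.
\]
The two sides depend on different variables, so both equal a constant $c$. By
(I), $w_i=c+\alpha_ie^{2f_i}$ and $w_j=c+\alpha_je^{2f_j}$. Hence
$\alpha_ie^{2f_i}+\alpha_je^{2f_j}$ has the same images under $D_i$ and $D_j$
as $\ell_{ij}^2$, and (II) gives \eqref{eq:E} for this edge and box.

To compare the constants, note that
$\alpha_i=\frac12e^{-2f_i}\partial_iq_{ij}$. The right side is defined on all of
$U$ and is locally constant, hence constant. It does not depend on $j$, because
$\partial_iq_{ij}=\partial_iq_{ik}$ in each face and the link of $i$ is
connected. Finally, \eqref{eq:E} determines $\eta_{ij}$ as a locally constant,
hence constant, function on $U$.
\end{proof}

\section{Hyperbolic and spherical geometry}\label{sec:C}

The same argument works with quotients of weights in place of differences.

\begin{proof}[Proof of the curved cases of Theorem \ref{thm:class}]
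Again work on a box, and fix an edge $\{i,j\}$ in a face $\{i,j,k\}$. By
\eqref{eq:axioms} and the subtraction formula for $\cs$,
\begin{equation}\label{eq:DC}
 D_j\cs\ell_{ij}=\cs\ell_{ij}+\kappa\sn\ell_{ij}\tn d_{ji}
 =\frac{\cs(\ell_{ij}-d_{ji})}{\cs d_{ji}}=r_{ij}.
\end{equation}
Condition \eqref{eq:compC} says that $r_{ij}=r_{ik}/r_{jk}$. Freezing $f_k$, we
get $r_{ij}=w_i(f_i)/w_j(f_j)$ with $w_i,w_j$ nowhere zero. So
$L=\cs\ell_{ij}$ solves
\begin{equation}\label{eq:system}
 D_jL=w_i/w_j,\qquad D_iL=w_j/w_i.
\end{equation}
Now $D_iD_j=D_jD_i$ gives $(D_iw_i)/w_j=(D_jw_j)/w_i$. The variables separate,
and there is a constant $c$ with
\begin{equation}\label{eq:sep}
 w_iD_iw_i=w_jD_jw_j=c.
\end{equation}
By (II), it suffices to exhibit one solution of \eqref{eq:system}.

If $c\neq0$, then \eqref{eq:sep} says exactly that $w_iw_j/c$ is a solution.
Since $w_iD_iw_i=w_i^2-(w_i^2)'/2$, fact (I) lets us write
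$w_i^2=c(1-\kappa\alpha_ie^{2f_i})=cA_i$, and likewise $w_j^2=cA_j$. Thus $A_i$
and $A_j$ have the sign $\varepsilon$ of $c$, and
$w_iw_j/c=\varepsilon\sigma_{ij}\sqrt{A_iA_j}$. This gives \eqref{eq:A}.

If $c=0$, then $w_i'=w_i$ and $w_j'=w_j$, so
$r_{ij}=\sigma_{ij}e^{f_i-f_j+b_{ij}}$ for a constant $b_{ij}$. Then
$\sigma_{ij}\cosh(f_i-f_j+b_{ij})$ is a solution, because
$\cosh t\pm\sinh t=e^{\pm t}$. This gives \eqref{eq:B}.

To compare the constants, note that \eqref{eq:sep} reads
\[
 \lambda_{ij}=c/w_i^2,\qquad\lambda_{ji}=c/w_j^2.
\]
The function $\lambda_{ij}$ is defined on all of $U$. It does not depend on $j$,
because $\partial_i\log|r_{ij}|=\partial_i\log|r_{ik}|$ in each face and the
link of $i$ is connected. Its sign is that of $c$, so it is locally constant and
agrees with the sign of $\lambda_{ji}$. As $U$ and $M$ are connected, one sign
$\varepsilon$ serves for all edges and boxes. If $\varepsilon\ne0$, then
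$A_i=1/\lambda_{ij}$ determines $\alpha_i$ independently of $j$. If
$\varepsilon=0$, then $b_{ij}=\log|r_{ij}|-f_i+f_j$, which is antisymmetric and
sums to zero around faces by \eqref{eq:compC}. In either case the length formula
then determines $\eta_{ij}$. All these coefficients are therefore locally
constant functions on $U$, hence constants.
\end{proof}

\begin{remark}\label{rem:example}
Here is a direct check of the observation in \cite{XZ} that nonstandard
structures exist. For $\kappa=\pm1$ and $f$ near $0$, define nearly equilateral
triangles by
\[
 \cs\ell_{ij}=\cosh(f_i-f_j)-\kappa e^{f_i+f_j}.
\]
At $t=\ell/2$ the function $\cs t/\cs(\ell-t)$ equals $1$ and has nonzero
derivative. So the implicit function theorem gives a splitting
$\ell_{ij}=d_{ij}+d_{ji}$, smooth in $(f_i,f_j)$, with $r_{ij}=e^{f_i-f_j}$.
Then \eqref{eq:compC} holds. Also $D_j\cs\ell_{ij}=r_{ij}$, and reading
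\eqref{eq:DC} backward gives \eqref{eq:axioms}. This structure is not standard,
since a standard one has $r_{ij}^2=A_i/A_j$, and $A_i$ is never a constant
multiple of $e^{2f_i}$.
\end{remark}

\section{Duality structures and conformal variation of angle}\label{sec:var}

\begin{proof}[Proof of Theorem \ref{thm:var}]
(a) In $\E$, the perpendicular to $\{i,j\}$ is the line
$|x-p_i|^2-|x-p_j|^2=q_{ij}$. Two of the three lines meet in a single point, and
the three left sides sum to zero. So the lines are concurrent exactly when
\eqref{eq:compE} holds. In curved background, $P_{ij}$ has the equation
\[
 \cs d_{ji}\,\langle x,p_i\rangle-\cs d_{ij}\,\langle x,p_j\rangle=0.
\]
Indeed, $c_{ij}$ and $n_{ij}$ satisfy it, and it is nontrivial because spherical
sides have length in $(0,\pi)$. In the coordinates
$\langle x,p_i\rangle,\langle x,p_j\rangle,\langle x,p_k\rangle$, the
determinant of the three equations is the difference of the two sides of
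\eqref{eq:compC}.

(b) Write $c_{ijk}=ap_i+z$ with $z$ tangent to $\G$ at $p_i$. Recall that
$\cs d_{ij}$ and $\cs d_{ik}$ are nonzero. If $a$ were zero, $c_{ijk}$ would
thus be a multiple of both $n_{ij}$ and $n_{ik}$, which is impossible. So the
numbers $\tau$ are defined, and after scaling to $a=1$ we have
\[
 z=(\tn d_{ij})e_{ij}+\frac{\tau_{ij}}{\cs d_{ij}}n_{ij}
  =(\tn d_{ik})e_{ik}+\frac{\tau_{ik}}{\cs d_{ik}}n_{ik}.
\]
Vary $f_i$, keeping $p_j$ and $p_k$ in place, and denote $\partial_i$ by a dot.
The first variation of distance and \eqref{eq:axioms} give
$\langle\dot p_i,e_{ij}\rangle=-\tn d_{ij}$ and
$\langle\dot p_i,e_{ik}\rangle=-\tn d_{ik}$. Hence $\dot p_i=-z$. Differentiate
\[
 p_i=(\cs\ell_{ij})p_j+(\sn\ell_{ij})e_{ji},\qquad
 p_j=(\cs\ell_{ij})p_i+(\sn\ell_{ij})e_{ij},
\]
and pair with $n_{ij}$, which is orthogonal to $p_i,p_j,e_{ij},e_{ji}$. This
yields
\[
 \sn\ell_{ij}\,\langle\dot e_{ji},n_{ij}\rangle=-\frac{\tau_{ij}}{\cs d_{ij}},
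 \qquad
 \sn\ell_{ij}\,\langle\dot e_{ij},n_{ij}\rangle
   =\cs\ell_{ij}\,\frac{\tau_{ij}}{\cs d_{ij}},
\]
and the same holds with $k$ in place of $j$. Turning a side inward decreases
the angle, so
\[
 \dot\gamma_j=-\langle\dot e_{ji},n_{ij}\rangle,\qquad
 \dot\gamma_i=-\langle\dot e_{ij},n_{ij}\rangle
              -\langle\dot e_{ik},n_{ik}\rangle.
\]
Both formulas follow.

(c) A standard structure has $\cs d_{ij}/\cs d_{ji}=\sqrt{A_i/A_j}$. By (b), in
each face the quantity
\[
 m_{ij}=\frac{\partial\gamma_j}{\partial u_i}
 =\frac{\sqrt{A_i}}{\cs d_{ij}}\cdot\frac{\tau_{ij}}{\sn\ell_{ij}}
\]
is therefore symmetric in $i$ and $j$. So $\sum_iK_i\,du_i$ is closed, and we
take $F$ to be a primitive. By (b) again, the Hessian of $F$ is the quadratic
form
\[
 \sum_{\text{faces }t}\ \sum_{\{i,j\}\subset t}
 m_{ij}\bigl[(x_i-x_j)^2+(\cs\ell_{ij}-1)(x_i^2+x_j^2)\bigr].
\]
In $\E$ and $\H$, the coefficient $m_{ij}$ has the sign of $\tau_{ij}$. The
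claims follow because $\cs\ell_{ij}>1$ in $\H$, $\cs\ell_{ij}=1$ in $\E$, and
$M$ is connected.
\end{proof}

\end{document}
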